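\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\prop}{prop}
\DeclareMathOperator{\tri}{tri}
\DeclareMathOperator{\rk}{rk}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title[Hook lengths and inverse Kazhdan--Lusztig polynomials]
{A hook length formula for inverse Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{hedge} is a sequence of rooted triangular cacti whose vertex sets
partition $\{1,\dots,n\}$. It is \emph{admissible} if the least vertex of each
initial segment is a root. We show that the inverse Kazhdan--Lusztig polynomial
of the braid matroid of rank $n$ counts admissible hedges by triangles, and that
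keeping track of proper vertices gives the inverse Kazhdan--Lusztig polynomial
of every Dowling geometry. This solves a problem of Ferroni and Larson.

The interpretation leads to a hook length formula, from which we prove a strong
form of Gao and Xie's log-concavity conjecture for all Dowling geometries. We
also show that a real-rootedness property proposed by Xie and Zhang fails for
large braid matroids, and, using a construction of Cheng and Liu, that the
log-concavity conjecture fails for general matroids.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{triangular cactus}, or \emph{cactus} for short, is a connected simple
graph in which every edge lies on exactly one cycle and every cycle is a
triangle. A well-known analogue of Cayley's formula says that
$(2j-1)!!\,(2j+1)^{j-1}$ cacti can be built on $2j+1$ labeled vertices. Let us
call a sequence $R=(T_1,\dots,T_m)$ of rooted cacti whose vertex sets partition
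$[n]=\{1,\dots,n\}$ a \emph{hedge} on $[n]$. This paper is about the polynomials
\begin{equation}
\label{e-C}
C_n(t,c)=\frac cn\sum_R t^{\tri R}\prod_{i=1}^{m-1}\Bigl(1+\frac c{h_i}\Bigr),
\end{equation}
where $R$ runs over hedges on $[n]$, $\tri R$ is the number of triangles of $R$,
and $h_i=|T_1|+\dots+|T_i|$. We prove that if $G$ is a group of order $q$, then
$q^nC_n(t,1/q)$ is the inverse Kazhdan--Lusztig polynomial of the Dowling
geometry of rank $n$ over $G$. The case $q=1$ is the braid matroid, that is, the
matroid of the complete graph $K_{n+1}$, and the case $q=2$ is the matroid of
the Coxeter arrangement of type $B_n$.

Elias, Proudfoot, and Wakefield \cite{epw} attached a Kazhdan--Lusztig
polynomial $P_M(t)$ to every matroid $M$, and Gao and Xie \cite{gx} introduced
its inverse $Q_M(t)$. Both have nonnegative coefficients, by the Hodge theory of
Braden, Huh, Matherne, Proudfoot, and Wang \cite{bhmpw}, so one would like to
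know what they count. For braid matroids and Dowling geometries, Ferroni and
Larson \cite{fl1,fl2} described $P_M$ in terms of series-parallel matroids. They
then asked \cite[Problem 5.1]{fl2} for a combinatorial interpretation of the
coefficients of $Q_M$ for Dowling geometries, noting that none was known even
for braid matroids. (The leading coefficient in the braid case had been found by
Gao, Proudfoot, Yang, and Zhang \cite{gpyz}.) Theorem \ref{t-main} gives such an
interpretation.

Our method comes from Gessel and Seo \cite{gs}. They called a vertex of a forest
\emph{proper} if it is the least of its descendants, and they used this
statistic in two ways. Locating the smallest label gives a differential equation
for a generating function, whose $c$th power records components. Averaging over
all labelings of a fixed forest gives a product of factors $1+\alpha/h(v)$, as
in Postnikov's hook length formula \cite{post}. For hedges, the first argument
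identifies $Q_M$ and the second gives \eqref{e-C}.

Gao and Xie \cite{gx} also conjectured that the coefficients of $Q_M$ are always
log-concave. This is known for paving matroids, by work of Xie and Zhang
\cite{xz}, but to our knowledge it has remained open for braid matroids. We use
\eqref{e-C} to prove it for every Dowling geometry, in the stronger form
\begin{equation}
\label{e-ulc}
a_k^2>\Bigl(1+\frac1k\Bigr)a_{k-1}a_{k+1},\qquad 0<k<s,
\end{equation}
where $Q_M(t)=a_0+a_1t+\dots+a_st^s$ has degree $s$. Xie and Zhang's approach
was to show that $\sum_k\binom sk a_kt^k$ has only real zeros, and they
conjectured that this holds for every matroid. Braden, Ferroni, Matherne, and
Nepal \cite{bfmn} found a counterexample of rank 19. We show that all
sufficiently large complete graphs are counterexamples too, so \eqref{e-ulc}
cannot be reached in this way.

Log-concavity of $P_M$ was recently disproved by Cheng and Liu \cite{cl}, who
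deleted points from finite projective geometries. We compute $Q_M$ for matroids
of this kind and find that Gao and Xie's conjecture also fails in general. This
last computation is independent of our work on hedges.

\medskip

Section \ref{s-hook} relates the proper vertices of hedges to hook lengths, and
Section \ref{s-gf} finds their generating function. Section \ref{s-kl} collects
the facts about $Q_M$ that we need. The solution of Ferroni and Larson's problem
is in Section \ref{s-dowling}, and \eqref{e-ulc} is proved in Section
\ref{s-lc}. The two negative results occupy Sections \ref{s-zeros} and
\ref{s-pg}.

\section{Hook lengths of hedges}
\label{s-hook}

We regard a single vertex as a cactus. A cactus with $j$ triangles has $2j+1$
vertices, so a hedge on $[n]$ with $k$ triangles consists of $m=n-2k$ cacti.

Let $R=(T_1,\dots,T_m)$ be a hedge, and let $r_i$ be the root of $T_i$. We
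picture the roots as joined by a path, with the whole graph hanging from $r_m$.
Accordingly, the \emph{descendants} of $r_i$ are the vertices of
$T_1,\dots,T_i$, and their number $h_i$ is the \emph{hook length} of $r_i$. We
set $h_0=0$. A root is \emph{proper} if it is the least of its descendants, and
$\prop R$ denotes the number of proper roots. The hedge is \emph{admissible} if
the least descendant of every root is itself a root.

For example, ten hedges on $[4]$ with one triangle are admissible. If the
triangle comes first, it must be rooted at its least vertex, which gives four.
If the single vertex comes first and is 2, 3, or 4, the triangle must be rooted
at 1, which gives three more. If the single vertex comes first and is 1, each of
the three roots is allowed.

For $0\le l\le m$ we put
\begin{equation}
\label{e-omega}
\omega_l(R)=\prod_{i=1}^l\frac{h_{i-1}+c}{h_i}.
\end{equation}
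The next lemma is a variant of \cite[Lemma 2.2]{gs}. For a permutation $\pi$ of
$[n]$, let $\pi R$ be the hedge obtained from $R$ by renaming each vertex $v$ as
$\pi(v)$.

\begin{lemma}
\label{l-hook}
Let $R$ be a hedge on $[n]$ with $m$ cacti. Then
\[
\sum_\pi c^{\prop \pi R}=n!\,\omega_m(R),
\]
where $\pi$ runs over the permutations for which $\pi R$ is admissible.
\end{lemma}

\begin{proof}
Choose $\pi$ uniformly from all permutations of $[n]$. Define $\xi_i$ to be $c$
if the least value of $\pi$ on the descendants of $r_i$ is taken at $r_i$, to be
$1$ if it is taken in $T_1\cup\dots\cup T_{i-1}$, and to be $0$ otherwise. The
sum is $n!$ times the expectation of $\xi_1\cdots\xi_m$, and $\xi_i$ has
expectation $(c+h_{i-1})/h_i$. Rearranging the values of $\pi$ on
$T_1\cup\dots\cup T_{i-1}$ does not change $\xi_i$. So $\xi_i$ is independent of
the relative order of these values, and this order determines
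$\xi_1,\dots,\xi_{i-1}$. The expectations therefore multiply.
\end{proof}

\begin{lemma}
\label{l-two}
For $n\ge1$ we have
\begin{equation}
\label{e-two}
C_n(t,c)=\sum_{R}t^{\tri R}\omega_m(R)
=\sum_{R\ \mathrm{admissible}}t^{\tri R}c^{\prop R},
\end{equation}
where both sums are over hedges on $[n]$ and $m$ is the number of cacti of $R$.
\end{lemma}

\begin{proof}
The first equality is \eqref{e-C}, since $h_0=0$ and $h_m=n$. For the second,
multiply the identity of Lemma \ref{l-hook} by $t^{\tri R}$ and sum over $R$.
Each admissible hedge arises as $\pi R$ exactly once for each $\pi$.
\end{proof}

We set $C_0=1$, corresponding to the empty hedge. For $n\ge1$ and $c>0$, the
polynomial $C_n(t,c)$ has degree $\lfloor (n-1)/2\rfloor$ in $t$ and positive
coefficients.

\section{The generating function for $C_n(t,c)$}
\label{s-gf}

Our generating functions are exponential in $x$, and a prime denotes the
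derivative with respect to $x$. Let $U$ be the generating function for rooted
cacti, with weight $t$ for each triangle. Removing the root of a cactus,
together with the edges of the triangles that contain it, leaves a set of
unordered pairs of rooted cacti. Hence
\begin{equation}
\label{e-U}
U=xe^{tU^2/2},
\end{equation}
and by differentiation,
\begin{equation}
\label{e-dU}
U'=\frac{e^{tU^2/2}}{1-tU^2},\qquad xU'=\frac{U}{1-tU^2},\qquad
\frac{\partial U}{\partial t}=\frac{U^3}{2(1-tU^2)}.
\end{equation}
Lagrange inversion (see \cite[Section 5.4]{ec2}) gives, for any power series
$f$,
\begin{equation}
\label{e-lag}
[x^n]\,f(U)=[u^n]\,f(u)(1-tu^2)e^{ntu^2/2}.
\end{equation}
In particular, the coefficient of $x^{2j+1}$ in $U$ is $\alpha_{2j+1}t^j$, where
\[
\alpha_{2j+1}=\frac{(2j+1)^{j-1}}{2^jj!}.
\]

\begin{theorem}
\label{t-gf}
We have
\[
\sum_{n=0}^\infty C_n(t,c)\frac{x^n}{n!}=H^c,
\]
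where $H=e^L$ and
\begin{equation}
\label{e-L}
L=-\log(1-U)-t\sum_{j=3}^\infty\frac{U^j}{j}.
\end{equation}
Moreover,
\begin{equation}
\label{e-dL}
xL'=\frac U{1-U}.
\end{equation}
\end{theorem}

\begin{proof}
We use the last sum in \eqref{e-two}. Call a nonempty hedge on a set of integers
\emph{connected} if its first root is its least vertex. In an admissible hedge,
the least descendant of $r_i$ is the last proper root among $r_1,\dots,r_i$. So
cutting before each proper root breaks the hedge into connected hedges, whose
least vertices decrease from left to right. Conversely, take any set of
connected hedges on disjoint vertex sets and concatenate them in decreasing
order of their least vertices. The result is admissible, and its proper roots
are exactly the first roots of the pieces. By the exponential formula the
generating function is $e^{cL}$, where $L$ counts connected hedges.

To find $L'$, consider a connected hedge on $\{0,1,\dots,n\}$. It consists of a
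cactus rooted at 0, which contributes $e^{tU^2/2}$, followed by an arbitrary
sequence of rooted cacti. Thus by \eqref{e-dU},
\[
L'=\frac{e^{tU^2/2}}{1-U}=\frac{1-tU^2}{1-U}\,U'.
\]
The first expression gives \eqref{e-dL}, and integrating the second gives
\eqref{e-L}.
\end{proof}

The link with matroids is a symmetry that appears when $H$ is combined with its
integral.

\begin{lemma}
\label{l-sym}
Let $X=\int_0^xH\,dx$. Then
\begin{equation}
\label{e-sym}
\frac{H}{1-tX}=\frac{e^{tU^2/2}}{(1-U)(1-tU)},
\end{equation}
and this series is unchanged when $(x,t)$ is replaced by $(tx,1/t)$.
\end{lemma}

\begin{proof}
By \eqref{e-L}, $H=(1-U)^{t-1}e^{tU+tU^2/2}$. We have
\[
\frac{d}{du}\Bigl((1-tu)(1-u)^te^{tu}\Bigr)=-t(1-tu^2)(1-u)^{t-1}e^{tu},
\]
so by \eqref{e-dU} the series $(1-tU)(1-U)^te^{tU}$ has derivative $-tH$. Its
constant term is 1, so it equals $1-tX$, and \eqref{e-sym} follows. By
\eqref{e-U}, the substitution takes $U$ to $tU$. It therefore fixes $tU^2$ and
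exchanges $1-U$ with $1-tU$.
\end{proof}

\section{Inverse Kazhdan--Lusztig polynomials}
\label{s-kl}

The material of this section is known. Let $M$ be a loopless matroid of rank
$r$. For a flat $F$, the restriction $M|F$ and the contraction $M/F$ have as
their lattices of flats the intervals below and above $F$. We write $\mu(M)$ for
the value of the M\"obius function on the whole lattice of flats; its sign is
$(-1)^r$. A polynomial $f$ is \emph{$r$-symmetric} if $t^rf(1/t)=f(t)$.

The polynomial $P_M$ depends only on the lattice of flats and is multiplicative
on direct sums. It equals 1 if $r=0$ and has degree less than $r/2$ otherwise
\cite{epw}. Proudfoot, Xu, and Young \cite{pxy} proved that
\begin{equation}
\label{e-Z}
Z_M(t)=\sum_Ft^{\rk F}P_{M/F}(t)
\end{equation}
is $r$-symmetric, and together with the degree bound this determines $P_M$.

Applying $P$ to all intervals gives an element of the incidence algebra of the
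lattice of flats. The inverse Kazhdan--Lusztig polynomial \cite{gx} is defined
by requiring $(-1)^{\rk}Q$ to be the inverse of this element. Thus $Q_M=1$ for
$r=0$, and for $r>0$,
\begin{equation}
\label{e-inv}
\sum_F(-1)^{r-\rk F}P_{M|F}(t)\,Q_{M/F}(t)=0.
\end{equation}
It follows that $Q_M$ is also multiplicative and has degree less than $r/2$ for
$r>0$. We shall recognize it by means of the \emph{inverse $Z$-polynomial}
\cite{fmsv},
\begin{equation}
\label{e-Y}
Y_M(t)=\sum_FQ_{M|F}(t)\,t^{r-\rk F}\,|\mu(M/F)|.
\end{equation}

\begin{lemma}
\label{l-Y}
The polynomial $Y_M$ is $r$-symmetric.
\end{lemma}

\begin{proof}
In the incidence algebra over $\mathbb Z[t,t^{-1}]$, equation \eqref{e-Z} says
that $Z$ is the product of $t^{\rk}$ and $P$. So $Z^{-1}$ is the product of
$(-1)^{\rk}Q$ and $t^{\rk}\mu$, which is $(-1)^{\rk}Y$. The map
$f(t)\mapsto t^{\rk}f(1/t)$ is a ring automorphism that fixes $Z$, and so it
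fixes $Z^{-1}$.
\end{proof}

\section{Dowling geometries}
\label{s-dowling}

Let $G$ be a group of order $q$, and let $D_n(G)$ be the Dowling geometry of
rank $n$ over $G$. We need the following facts from \cite{dowling}. A flat of
$D_n(G)$ consists of a subset $S$ of $[n]$, a partition of $[n]\setminus S$, and
for each block a labeling of its elements by elements of $G$, taken up to a
common left factor. A block of size $j$ thus has $q^{j-1}$ labelings. If the
blocks have sizes $j_1,\dots,j_b$, then the flat has rank $n-b$. The interval
above it is the lattice of $D_b(G)$, and the interval below it is the product of
the lattices of
\[
D_{|S|}(G),\quad D_{j_1-1}(1),\quad\dots,\quad D_{j_b-1}(1).
\]
Here $D_n(1)$, the geometry over the trivial group, is the matroid of $K_{n+1}$.
Finally,
\[
|\mu(D_b(G))|=\prod_{i=0}^{b-1}(1+iq).
\]

We now prove our main result. As in Ferroni and Larson's treatment of $P_M$
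\cite{fl1}, the proof consists of checking a symmetry and a degree bound.

\begin{theorem}
\label{t-main}
We have
\begin{equation}
\label{e-main}
Q_{D_n(G)}(t)=q^nC_n(t,1/q)=\sum_Rq^{\,n-\prop R}\,t^{\tri R},
\end{equation}
where $R$ runs over admissible hedges on $[n]$.
\end{theorem}

\begin{proof}
The second equality follows from Lemma \ref{l-two}. For the first, put $c=1/q$.
In the sum \eqref{e-Y} for $M=D_n(G)$, write each $Q_{M|F}$ as a product over
the factors listed above. Then replace each $Q_{D_j(G)}$ by $q^jC_j(t,c)$ and
each $Q_{D_j(1)}$ by $C_j(t,1)$, and call the result $\widetilde Y_n$.

We compute the generating function for $\widetilde Y_n/q^n$. By Theorem
\ref{t-gf}, the set $S$ contributes $H^c$, and a labeled block contributes
\[
\sum_{j=1}^\infty q^{j-1}C_{j-1}(t,1)\frac{x^j}{q^jj!}=cX.
\]
Therefore
\begin{equation}
\label{e-Ygf}
\sum_{n=0}^\infty\widetilde Y_n\frac{x^n}{q^nn!}
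=H^c\sum_{b=0}^\infty\frac{(ctX)^b}{b!}\prod_{i=0}^{b-1}(1+iq)
=\Bigl(\frac H{1-tX}\Bigr)^c.
\end{equation}
By Lemma \ref{l-sym}, $\widetilde Y_n$ is $n$-symmetric.

Now we use induction on $n$, for all groups at once. The case $n=0$ is clear.
For $n>0$, the sums defining $Y_{D_n(G)}$ and $\widetilde Y_n$ agree in every
term except possibly that of the top flat, so
\[
Y_{D_n(G)}-\widetilde Y_n=Q_{D_n(G)}(t)-q^nC_n(t,c).
\]
The left side is $n$-symmetric by Lemma \ref{l-Y}, and the right side has degree
less than $n/2$. Hence both are zero.
\end{proof}

In words, the coefficient of $t^k$ in $Q_{D_n(G)}$ is the number of admissible
hedges on $[n]$ with $k$ triangles in which every vertex other than a proper
root carries an element of $G$. For the braid matroid it is simply the number of
admissible hedges with $k$ triangles.

Grouping the hedges in \eqref{e-C} by the sizes of their cacti gives an explicit
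hook length formula.

\begin{cor}
\label{c-hook}
If $m=n-2k\ge1$, then
\[
[t^k]\,Q_{D_n(G)}(t)=q^{n-1}(n-1)!\sum\alpha_{s_1}\cdots\alpha_{s_m}
\prod_{i=1}^{m-1}\Bigl(1+\frac1{q(s_1+\dots+s_i)}\Bigr),
\]
where the sum is over all compositions $(s_1,\dots,s_m)$ of $n$ into odd
parts.\qed
\end{cor}

For $K_4$, $K_5$, and $K_6$ we get $6+t$, $24+10t$, and $120+86t+15t^2$, and for
the arrangement of type $B_3$ we get $15+4t$.

The proof of Theorem \ref{t-main} also shows that
$Y_{D_n(G)}=\widetilde Y_n$, so \eqref{e-Ygf} determines the inverse
$Z$-polynomials. For braid matroids their coefficients are products.

\begin{cor}
For $0\le k\le n/2$, the coefficients of $t^k$ and of $t^{n-k}$ in $Y_{D_n(1)}$
are both equal to
\[
\frac{n!}{k!}\Bigl(\frac{n+1}2\Bigr)^k.
\]
\end{cor}

\begin{proof}
By \eqref{e-Ygf}, \eqref{e-sym}, and \eqref{e-lag},
\[
Y_{D_n(1)}=n!\,[u^n]\Bigl(\frac1{1-u}+\frac{tu}{1-tu}\Bigr)e^{(n+1)tu^2/2}.
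\]
The second fraction contributes only powers $t^k$ with $k>n/2$.
\end{proof}

\section{Log-concavity}
\label{s-lc}

We shall express the difference between the two sides of \eqref{e-ulc} as a
quadratic form in the coefficients of the series $U^jH^c$. The hook length
formula shows that these coefficients form a convex sequence, and this is enough
to make the form positive.

\begin{lemma}
\label{l-convex}
Let $0<c\le1$, let $k\ge0$ and $m=n-2k\ge1$, and let $v_j=[x^nt^k]\,U^jH^c$.
Then $v_j=0$ for $j>m$, and
\begin{equation}
\label{e-convex}
v_0>0,\qquad 0\le v_1-v_0\le v_2-v_1\le\dots\le v_m-v_{m-1}.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{t-gf} and the first sum in \eqref{e-two}, the series $U^jH^c$
counts hedges with at least $j$ cacti, weighted by the product \eqref{e-omega}
taken over all but the last $j$. So $v_j=0$ for $j>m$, and otherwise
\[
n!\,v_j=\sum_R\omega_{m-j}(R),
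\]
where $R$ runs over all hedges on $[n]$ with $m$ cacti. Put
\[
d_l(R)=\omega_{l-1}(R)-\omega_l(R)
=\omega_{l-1}(R)\,\frac{|T_l|-c}{h_{l-1}+|T_l|}.
\]
This is nonnegative because $c\le1$. For $l<m$, let $R^*$ be the hedge obtained
from $R$ by exchanging $T_l$ and $T_{l+1}$. Since
$\omega_l(R)\le\omega_{l-1}(R)$ and $h_l\ge h_{l-1}$,
\[
d_{l+1}(R)\le\omega_{l-1}(R)\,\frac{|T_{l+1}|-c}{h_{l-1}+|T_{l+1}|}=d_l(R^*).
\]
Hence $\sum_Rd_l(R)$ is weakly decreasing in $l$. As
$n!\,(v_j-v_{j-1})=\sum_Rd_{m-j+1}(R)$, this proves \eqref{e-convex}.
\end{proof}

Given numbers $v_0,\dots,v_m$ and a series $f=\sum_jf_ju^j$, we write
$\ang f=\sum_{j=0}^mf_jv_j$. We will use the three series
\[
A=u+u^2+\frac{u^3}3,\qquad B=u+\sum_{j=2}^\infty\frac2j\,u^j,\qquad
E=\frac u{1-u}.
\]

\begin{lemma}
\label{l-form}
If $m\ge5$ and $v_0,\dots,v_m$ satisfy \eqref{e-convex}, then
\[
\Phi=\ang B^2-\ang A\ang E+v_0\ang{AE-B^2}
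\]
is positive.
\end{lemma}

\begin{proof}
By \eqref{e-convex} we can write $v_j=v_0+jz_j$ for $1\le j\le m$, with
$0\le z_1\le\dots\le z_m$. Then $\Phi=\Phi_2v_0^2+\Phi_1v_0+\Phi_0$, where each
$\Phi_i$ depends only on $m$ and the $z_j$. We show that $\Phi_2>0$,
$\Phi_1\ge0$, and $\Phi_0\ge0$.

Let $\eta_j=1+\frac12+\dots+\frac1j$ and $\sigma=2\eta_m-1$. Then
\[
\ang A=\tfrac73v_0+a,\qquad \ang B=\sigma v_0+b,\qquad \ang E=mv_0+e,
\]
where
\[
a=z_1+2z_2+z_3,\qquad b=z_1+2\sum_{j=2}^mz_j,\qquad e=\sum_{j=1}^mjz_j.
\]
Since $B=-2\log(1-u)-u$, the coefficients $\beta_j$ of $B^2$ are $\beta_2=1$ and
\[
\beta_j=\frac{8\eta_{j-1}}j-\frac4{j-1},\qquad j\ge3.
\]
In particular $\beta_3=2$. The coefficient of $u^j$ in $AE-B^2$ is thus 0 for
$j\le3$ and $\frac73-\beta_j$ for $j\ge4$.

Using $\sum_{j=2}^m2\eta_{j-1}/j=\eta_m^2-\sum_{j=1}^m1/j^2$, we find
\[
\Phi_2=\sigma^2-4-\sum_{j=2}^m\beta_j
=4\Bigl(\sum_{j=2}^m\frac1{j^2}-\frac1m\Bigr)>0.
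\]

Next,
\[
\Phi_1=2\sigma b-ma-\tfrac73e+\sum_{j=4}^m\bigl(\tfrac73-\beta_j\bigr)jz_j
=\sum_{j=1}^m\lambda_jz_j,
\]
where $\lambda_1=2\sigma-m-\frac73$, $\lambda_2=2\lambda_1$,
$\lambda_3=4\sigma-m-7$, and
\[
\lambda_j=4\sigma-j\beta_j=8(\eta_m-\eta_{j-1})+\frac4{j-1},\qquad j\ge4.
\]
Because $\sigma\ge2\eta_5-1>\frac72$, both $\lambda_1$ and $\lambda_3$ are at
least $4-m$. So the first three terms of $\Phi_1$ add up to at least
$-4(m-4)z_3$. The remaining $\lambda_j$ are positive, and
\[
\sum_{j=4}^m\lambda_j\ge8\sum_{i=4}^m\frac{i-3}i
\ge8\Bigl(\frac14+\frac25+\frac{m-5}2\Bigr)\ge4(m-4).
\]
Since $z_j\ge z_3$ for $j\ge4$, it follows that $\Phi_1\ge0$.

Finally, $\Phi_0=b^2-ae$. We have
\[
mb-2e=(m-2)z_1+2\sum_{j=2}^m(m-j)z_j\ge(m-2)a,
\]
and therefore
\begin{equation}
\label{e-phi0}
2\Phi_0\ge2b^2-mab+(m-2)a^2.
\end{equation}
Also $b-a\ge(2m-5)z_3\ge(2m-5)a/4$, so $b\ge(2m-1)a/4$. The right side of
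\eqref{e-phi0} is increasing in $b$ for $b\ge ma/4$, and at $b=(2m-1)a/4$ it
equals $(6m-15)a^2/8$. Hence $\Phi_0\ge0$.
\end{proof}

\begin{theorem}
\label{t-lc}
Let $0<c\le1$, let $s=\lfloor(n-1)/2\rfloor$, and write
$C_n(t,c)=\sum_{k=0}^sC_{n,k}t^k$. Then for $0<k<s$ we have
\[
C_{n,k}^2>\Bigl(1+\frac1k\Bigr)C_{n,k-1}C_{n,k+1}.
\]
\end{theorem}

\begin{proof}
For a series $F$ in $x$ and $t$, let $[F]_k=k!\,(2/n)^k[x^nt^k]\,F$, and put
$y_k=[H^c]_k$. We must show that $y_{k+1}^2>y_ky_{k+2}$ whenever $k\ge0$ and
$m=n-2k\ge5$. The derivation
\[
\mathcal D=x\frac\partial{\partial x}-2\frac\partial{\partial t}
\]
satisfies $[\mathcal DF]_k=n([F]_k-[F]_{k+1})$. Thus
\begin{equation}
\label{e-diff}
n^2(y_{k+1}^2-y_ky_{k+2})
=[\mathcal DH^c]_k^2-[H^c]_k\,[\mathcal D^2H^c]_k.
\end{equation}

By \eqref{e-dU}, $\mathcal DU=(U-U^3)/(1-tU^2)$. So \eqref{e-L} gives
\[
\mathcal DL=\frac{1-tU^2}{1-U}\,\mathcal DU+2\sum_{j=3}^\infty\frac{U^j}j=B(U),
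\]
and since $dB/du=(1+u)/(1-u)$,
\[
\mathcal D^2L=\frac{U(1+U)^2}{1-tU^2}=x\bigl(A(U)\bigr)'.
\]
Let us now write $A$, $B$, and $E$ for $A(U)$, $B(U)$, and $E(U)$. By
\eqref{e-dL} we have $x(H^c)'=cEH^c$. Consequently
\begin{align*}
\mathcal DH^c&=cBH^c,\\
\mathcal D^2H^c&=(c^2B^2+cxA')H^c=cx(AH^c)'-c^2(AE-B^2)H^c.
\end{align*}
Take $v_j=[U^jH^c]_k$. These are the numbers of Lemma \ref{l-convex} multiplied
by a positive constant, so they satisfy \eqref{e-convex} and vanish for $j>m$.
The last three identities become
\[
nv_0=c\ang E,\qquad [\mathcal DH^c]_k=c\ang B,\qquad
[\mathcal D^2H^c]_k=cn\ang A-c^2\ang{AE-B^2}.
\]
Therefore the right side of \eqref{e-diff} is $c^2\Phi$, which is positive by
Lemma \ref{l-form}.
\end{proof}

Setting $c=1/q$ and applying Theorem \ref{t-main} gives the following result.

\begin{cor}
For every finite group $G$ and every $n$, the coefficients of $Q_{D_n(G)}$
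satisfy \eqref{e-ulc}. In particular, Gao and Xie's conjecture holds for the
Coxeter arrangements of types $A$ and $B$.\qed
\end{cor}

\section{Nonreal zeros}
\label{s-zeros}

We keep the notation of Theorem \ref{t-lc}. To study Xie and Zhang's polynomial
we find the limiting shape of the highest coefficients of $C_n(t,c)$. Let
\[
g=\sum_{j=1}^\infty\frac{u^j}{j+2},\qquad
\delta=\sum_{j=0}^\infty\delta_ju^j=(1-u)^{-c}e^{-cg}
=\exp\biggl(\sum_{j=1}^\infty\frac{2c\,u^j}{j(j+2)}\biggr).
\]
For $c>0$ the numbers $\delta_j$ are positive and have a finite sum. Note also
that $u\,d\delta/du=2cg\delta$.

\begin{lemma}
\label{l-limit}
Fix $c>0$, $i\ge0$, and $\epsilon\in\{1,2\}$, and let $n=2s+\epsilon$. Then
\[
\lim_{s\to\infty}\frac{2\,s!\,C_{n,s-i}}{c\,(n-1)!\,(n/2)^{s-1}}=\gamma_i,
\qquad\text{where}\quad
\gamma_i=\sum_{j=0}^{2i+\epsilon}(2i+\epsilon-j)\,\delta_j.
\]
\end{lemma}

\begin{proof}
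Let $k=s-i$ and $m=n-2k=2i+\epsilon$. We have
$H^c=(1-U)^{-c}e^{-ctU^2g(U)}$. Applying \eqref{e-lag} to $x(H^c)'=cEH^c$ gives,
for $k\ge1$,
\[
\frac{C_{n,k}}{(n-1)!}=\frac c{k!}\,[u^m]\,\frac u{(1-u)^{c+1}}
\Bigl(\frac n2-cg\Bigr)^{k-1}\Bigl(\frac m2-cg\Bigr).
\]
As $s\to\infty$, the series $(1-2cg/n)^{k-1}$ tends to $e^{-cg}$ coefficient by
coefficient, and $s!/(k!\,(n/2)^i)$ tends to 1. So the limit is
$[u^m]\,(m-2cg)f$, where $f=u\delta/(1-u)$. This equals
\[
[u^m]\Bigl(u\frac{df}{du}-2cgf\Bigr)=[u^m]\,\frac{u\delta}{(1-u)^2}=\gamma_i.
\qedhere
\]
\end{proof}

\begin{theorem}
\label{t-zeros}
Fix $c>0$. For all sufficiently large $n$, the polynomial
$\sum_{k=0}^s\binom skC_{n,k}t^k$ has a nonreal zero.
\end{theorem}

\begin{proof}
Suppose instead that it has only real zeros for infinitely many $n$. We may
assume that these $n$ have the same parity. Differentiating $s-d$ times and
reversing the coefficients shows that $\sum_{i=0}^d\binom diC_{n,s-i}t^i$ has
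only real zeros for $d\le s$. By Lemma \ref{l-limit}, so does
$\sum_{i=0}^d\binom di\gamma_it^i$, for every $d$. For a positive sequence with
this property, a theorem of P\'olya and Schur \cite{ps} states that
\[
\varphi(z)=\sum_{i=0}^\infty\gamma_i\frac{z^i}{i!}
=\gamma_0e^{\rho z}\prod_j(1+\theta_jz),
\]
where $\rho\ge0$, $\theta_j\ge0$, and $\sum_j\theta_j<\infty$. Since
$\gamma_i\ge1$ and the product is $e^{o(z)}$ as $z\to+\infty$, we must have
$\rho\ge1$. So
\[
e^{-z}\varphi(z)=\sum_{j=0}^\infty\Delta^j\gamma_0\,\frac{z^j}{j!}
\]
has nonnegative coefficients, where $\Delta$ is the forward difference operator.
It follows that
\[
\Delta^2\gamma_i=\sum_j\binom ij\Delta^{j+2}\gamma_0\ge\Delta^2\gamma_0
\]
for all $i$. But
$\Delta^2\gamma_i=\delta_{2i+\epsilon+1}+2\delta_{2i+\epsilon+2}
+\delta_{2i+\epsilon+3}$ is positive and tends to 0, a contradiction.
\end{proof}

By Theorem \ref{t-main}, Xie and Zhang's property fails for $D_n(G)$ when $G$ is
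fixed and $n$ is large, and in particular for all large complete graphs.

\section{Projective geometries}
\label{s-pg}

In this section we show that log-concavity does not extend to all matroids. The
idea of deleting a small set from a projective geometry is due to Cheng and Liu
\cite{cl}, who showed that $P_M$ then counts the subspaces in the deleted set.
Equation \eqref{e-PF} below is a version of their formula. What we add is the
passage to $Q_M$ and a deleted set suited to it.

Let $p$ be a prime and let $V=\mathbb F_p^7$. We identify each subspace of $V$
with its set of projective points, but dimensions are vector space dimensions.
We write $\gauss ab$ for the Gaussian binomial coefficient with base $p$, and
$\mu_j=(-1)^jp^{\binom j2}$ for the M\"obius invariant of the lattice of
subspaces of $\mathbb F_p^j$.

\begin{lemma}
\label{l-pg}
Let $S$ be a proper subset of the points of $V$ such that every line not
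contained in $S$ has at least two points outside $S$. Let $N_j$ be the number of
$j$-dimensional subspaces contained in $S$, and let $M$ be the matroid of the
points outside $S$. Then for $i=1,2,3$ we have
\begin{equation}
\label{e-pg}
[t^i]\,Q_M(t)=\sum_{d=2i+1}^7\mu_{7-d}
\biggl(N_i\gauss{7-i}{7-d}-N_{d-i}\gauss{7-d+i}{7-d}\biggr).
\end{equation}
\end{lemma}

\begin{proof}
If a subspace $F$ has a point outside $S$, then each line of $F$ through that
point has another, so $F$ is spanned by points of $M$. Thus the nonzero flats of
$M$ correspond to the subspaces not contained in $S$, and every interval above a
nonzero flat is a full subspace lattice. For such a lattice $\sum_Ft^{\rk F}$ is
already symmetric, so $P=1$ by \eqref{e-Z}, and therefore $(-1)^{\rk}Q=\mu$.
Equation \eqref{e-inv} now reads
\begin{equation}
\label{e-QM}
Q_M(t)=\sum_{F\ne0}\mu_{7-\dim F}\,P_{M|F}(t).
\end{equation}

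Let $F$ be a flat of dimension $d$, and let $N_j(F)$ be the number of
$j$-dimensional subspaces contained in $F\cap S$. By \eqref{e-Z},
\[
Z_{M|F}(t)=P_{M|F}(t)+\sum_{j=1}^d\Bigl(\gauss dj-N_j(F)\Bigr)t^j,
\]
and comparing the coefficients of $t^i$ and $t^{d-i}$ gives
\begin{equation}
\label{e-PF}
[t^i]\,P_{M|F}(t)=N_i(F)-N_{d-i}(F),\qquad 1\le i<d/2.
\end{equation}
The right side of \eqref{e-PF} vanishes if $F$ is a subspace contained in $S$.
So in taking the coefficient of $t^i$ in \eqref{e-QM} we may sum over all
subspaces of dimension $d>2i$. Each $j$-dimensional subspace lies in
$\gauss{7-j}{7-d}$ subspaces of dimension $d$, and \eqref{e-pg} follows.
\end{proof}

\begin{theorem}
\label{t-pg}
For every sufficiently large prime $p$, there is a matroid $M$ of rank $7$,
representable over $\mathbb F_p$, such that the coefficients of $Q_M$ are not
log-concave.
\end{theorem}

\begin{proof}
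Let $p\ge7$. Choose a hyperplane at infinity, and identify its complement with
the affine space $\mathbb F_{p^2}\times\mathbb F_{p^2}\times\mathbb F_p
\times\mathbb F_p$. Let $\nu\colon\mathbb F_{p^2}\to\mathbb F_p$ be the norm,
which is a quadratic form vanishing only at 0, and let
\[
S_0=\bigl\{(x,y,a,b): a-\nu(x)\in\{0,1\},\ b=\nu(y)\bigr\}.
\]
An affine line meets $S_0$ in at most two points if $y$ varies along it, in at
most four if $x$ varies, and in at most two if both are constant. Let $W$ be a
3-dimensional subspace at infinity, and let $S=S_0\cup W$. A line not contained
in $W$ has at most five of its $p+1$ points in $S$. So Lemma \ref{l-pg} applies,
with
\[
N_1=2p^4+p^2+p+1,\qquad N_2=p^2+p+1,\qquad N_3=1,
\]
and $N_j=0$ for $j>3$.

Write $a_i=[t^i]\,Q_M(t)$. As $p\to\infty$ we have $\gauss ab\sim p^{b(a-b)}$,
and the dominant term of \eqref{e-pg} is $\mu_{6-2i}N_i\gauss{7-i}{6-2i}$. This
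gives
\[
a_1\sim2p^{18},\qquad a_2\sim p^9,\qquad a_3=1.
\]
Hence $a_2^2<a_1a_3$ for large $p$.
\end{proof}

\end{document}
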